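\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathbb N}
\newcommand{\htop}{h_{\rm top}}

\title[Maximal entropy on subsystems: an elementary construction]{An elementary construction of suspension semi-flows with maximal entropy on a prescribed subsystem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,f)$ be a compact topological dynamical system whose entropy map is upper semi-continuous, and let $Y$ be a subsystem of positive entropy. Kucherenko and Thompson proved that, for a suitable continuous roof function, a measure maximizes entropy for the suspension semi-flow if and only if it is the lift of a measure of maximal entropy for $Y$. We give a short elementary proof. The roof function is a series of truncated multiples of the distance to $Y$, and each term is selected by one application of compactness. No tangent functionals, separation theorems or ergodic decompositions are needed.
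\end{abstract}

\maketitle

\section{Introduction}

We revisit the problem of prescribing the measures of maximal entropy (MME) of a suspension semi-flow by choosing its roof function. Kucherenko and Thompson \cite{KT21} showed that if the entropy map of $(X,f)$ is upper semi-continuous, then for every subsystem $Y$ of positive entropy there is a continuous roof function for which the MMEs of the semi-flow are precisely the lifts of the MMEs of $Y$. Their result is Theorem \ref{main} below. It implies, for instance, that a suspension flow over a full shift can have any finite number of ergodic MMEs, or countably or uncountably many. Our purpose is to prove the theorem in full generality from two basic facts: the space of invariant measures is compact, and entropy is affine on it.

We first describe the existing arguments. The proof in \cite{KT21} develops an idea of Markley and Paul \cite{MP82}. It starts from Israel's theorem \cite{I} on approximation by tangent functionals, which is obtained from a Bishop--Phelps type iteration and the Hahn--Banach theorem. The resulting tangent to the pressure is identified with an equilibrium state and shown to give positive mass to $Y$. One then passes to an ergodic component and modifies the potential to control its sign. When $X$ is a full shift there are explicit constructions, due to Kucherenko and Thompson \cite{KT20} for subshifts of finite type and, in the language of freezing phase transitions, to Chazottes, Kucherenko and Quas \cite{CKQ} for arbitrary subshifts. For general systems, closely related realization theorems have been proved by Jenkinson \cite{J}, by Buzzi, Kloeckner and Leplaideur \cite{BKL}, and by Hedges \cite{H24,H26a,H26b}. These also rest on convex separation. In particular, the arguments of \cite{H24,H26b} are brief because they invoke Edwards' separation theorem for Choquet simplices \cite{E}, together with the representation of continuous affine functions of invariant measures by potentials.

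Our approach is to build the roof function directly. By Abramov's formula, what is needed is a continuous function which equals $\htop(f|_Y)$ on $Y$ and whose integrals dominate entropy. Suppose that a candidate achieves this up to an error $\varepsilon$. Since entropy is affine, the error at a measure $\mu$ is in fact at most $\varepsilon\mu(X\setminus Y)$, so raising the candidate by $\varepsilon$ off $Y$ would remove it entirely. This correction need not be continuous, but by compactness a continuous approximation to it removes half of the error. We repeat the step and sum the corrections.

Several ingredients are borrowed. The normalization of the roof function, and the device of breaking ties with a function that is positive exactly off $Y$, come from \cite{KT21}. The compactness step is the argument of Dini's theorem. Summing geometrically decreasing corrections is familiar from the proof of the Tietze extension theorem. Iterations of this kind also occur in the proof of Israel's theorem and in \cite[\S4]{H26b}, where they approximate potentials whose existence comes from Edwards' theorem. Our contribution is the observation that the corrections can be written down, which removes the convex analysis from the proof.

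In \S\ref{s.prelim}, we recall the standard background and prove the correction step. In \S\ref{s.main}, we deduce the theorem. In \S\ref{s.roof}, which is not needed for the proof, we read off some further properties of the roof function.

\section{Preliminaries}\label{s.prelim}

\subsection{The entropy map and subsystems}\label{s.entropy}
Throughout, $f$ is a continuous self-map of a compact metric space $X$, and $\M(f)$ is the set of $f$-invariant Borel probability measures with the weak$^\ast$ topology. We use the following textbook facts \cite[Theorems 6.10, 8.1 and 8.6]{W}: the convex set $\M(f)$ is compact, the entropy map $\mu\mapsto h_\mu(f)$ is affine, and $\htop(f)=\sup_{\mu\in\M(f)}h_\mu(f)$. We assume that the entropy map is upper semi-continuous. As in \cite{KT21}, it is understood to be real-valued, so $\htop(f)<\infty$ by compactness.

Fix a non-empty closed set $Y\subset X$ with $f(Y)\subset Y$, and write
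\[
h_Y=\htop(f|_Y),\qquad d_Y(x)=\operatorname{dist}(x,Y).
\]
The function $d_Y$ is continuous and vanishes exactly on $Y$. We identify $\M(f|_Y)$ with the compact set $\{\mu\in\M(f):\mu(Y)=1\}$. By upper semi-continuity, entropy attains its supremum $h_Y$ on this set, so $Y$ has at least one MME.

For $\mu\in\M(f)$, the sets $Y\subset f^{-1}Y$ have equal measure. Hence $\mu(f^{-1}A\cap Y)=\mu(f^{-1}(A\cap Y))=\mu(A\cap Y)$ for every Borel set $A$, and so the restrictions of $\mu$ to $Y$ and to $X\setminus Y$ are invariant. Normalizing them, we see that if $0<\mu(Y)<1$, then $\mu$ is a convex combination of an invariant probability measure giving $Y$ mass $1$ and one giving $Y$ mass $0$.

The correction step is as follows.

\begin{prop}\label{correction}
Let $\varepsilon,\delta>0$, and let $\psi\ge h_Y$ be a continuous function on $X$ such that
\[
h_\mu(f)\le\int\psi\,d\mu+\varepsilon\quad\text{for all }\mu\in\M(f).
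\]
Then there is $k\in\N$ such that
\[
h_\mu(f)\le\int\bigl(\psi+\min\{\varepsilon,kd_Y\}\bigr)\,d\mu+\delta\quad\text{for all }\mu\in\M(f).
\]
\end{prop}

\begin{proof}
We claim that every $\mu\in\M(f)$ satisfies
\begin{equation}\label{improved}
h_\mu(f)\le\int\psi\,d\mu+\varepsilon\mu(X\setminus Y).
\end{equation}
If $\mu(Y)=0$, this is the hypothesis. If $\mu(Y)=1$, it holds because $h_\mu(f)\le h_Y\le\int\psi\,d\mu$. Every other $\mu$ is a convex combination of measures of these two kinds, and both sides of \eqref{improved} are affine in $\mu$, so the claim follows.

By upper semi-continuity, the sets
\[
U_k=\Bigl\{\mu\in\M(f):h_\mu(f)<\int\bigl(\psi+\min\{\varepsilon,kd_Y\}\bigr)\,d\mu+\delta\Bigr\}
\]
are open. As $k\to\infty$, the functions $\min\{\varepsilon,kd_Y\}$ increase pointwise to $\varepsilon\mathbf 1_{X\setminus Y}$. Thus the sets $U_k$ increase, and they cover $\M(f)$ by \eqref{improved} and monotone convergence. By compactness, $U_k=\M(f)$ for some $k$.
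\end{proof}

\subsection{Suspension semi-flows}\label{s.flows}
For a continuous \emph{roof function} $\rho:X\to(0,\infty)$, let $X_\rho$ be the space $\{(x,s):x\in X,\ 0\le s\le\rho(x)\}$ with each $(x,\rho(x))$ glued to $(f(x),0)$. The \emph{suspension semi-flow} $\Phi$ on $X_\rho$ increases the second coordinate at unit speed. It extends to a flow when $f$ is a homeomorphism, and everything below applies to both cases.

The \emph{lift} $\tilde\mu$ of $\mu\in\M(f)$ is the normalized restriction of $\mu\times\mathrm{Leb}$ to $X_\rho$. It is classical that $\mu\mapsto\tilde\mu$ is a bijection from $\M(f)$ onto the set of $\Phi$-invariant probability measures, and that the entropy of the time-one map is given by Abramov's formula \cite{A} (see also \cite{PP}):
\begin{equation}\label{abramov}
h_{\tilde\mu}(\Phi)=\frac{h_\mu(f)}{\int\rho\,d\mu}.
\end{equation}
The MMEs of $\Phi$ are therefore the lifts of the measures which maximize this ratio.

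\section{Main Result}\label{s.main}

We can now prove the theorem of Kucherenko and Thompson \cite[Theorem 3.1]{KT21}.

\begin{thm}\label{main}
Suppose that $f$ is a continuous self-map of a compact metric space $X$ with upper semi-continuous entropy map, and that $Y\subset X$ is closed and $f$-invariant with $\htop(f|_Y)>0$. Then there is a continuous function $\rho:X\to(0,\infty)$ such that a measure is an MME for the suspension semi-flow $(X_\rho,\Phi)$, or for the suspension flow when $f$ is a homeomorphism, if and only if it is the lift of an MME for $f|_Y$.
\end{thm}

The hypothesis $\htop(f)>0$ in \cite{KT21} is automatic, since $\htop(f)\ge h_Y>0$.

\begin{proof}
Put $\varepsilon_n=2^{-n}\htop(f)$ for $n\ge0$. The constant function $\psi_0=h_Y$ satisfies the case $n=0$ of
\begin{equation}\label{induction}
h_\mu(f)\le\int\psi_n\,d\mu+\varepsilon_n\quad\text{for all }\mu\in\M(f).
\end{equation}
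Given a continuous $\psi_n\ge h_Y$ satisfying \eqref{induction}, Proposition \ref{correction} with $\varepsilon=\varepsilon_n$ and $\delta=\varepsilon_{n+1}$ provides $k_n\in\N$ such that $\psi_{n+1}=\psi_n+\min\{\varepsilon_n,k_nd_Y\}$ satisfies \eqref{induction} with $n+1$ in place of $n$. We define
\begin{equation}\label{roof}
\rho=h_Y+d_Y+\sum_{n=0}^\infty\min\{\varepsilon_n,k_nd_Y\}.
\end{equation}
The series converges uniformly, so $\rho$ is continuous. Moreover, $\rho\ge h_Y>0$ on $X$ and $\rho=h_Y$ on $Y$. Since $\psi_n\le\rho-d_Y$ for every $n$, letting $n\to\infty$ in \eqref{induction} gives
\[
h_\mu(f)\le\int\rho\,d\mu-\int d_Y\,d\mu\quad\text{for all }\mu\in\M(f).
\]

If $\mu(Y)<1$, then $\int d_Y\,d\mu>0$, and so $h_{\tilde\mu}(\Phi)<1$ by \eqref{abramov}. If $\mu(Y)=1$, then $h_{\tilde\mu}(\Phi)=h_\mu(f)/h_Y\le1$, with equality exactly when $\mu$ is an MME for $f|_Y$. Such measures exist by \S\ref{s.entropy}. Hence the maximal entropy of $\Phi$ is $1$, and it is attained precisely by their lifts.
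\end{proof}

\section{Shape and size of the roof function}\label{s.roof}

Formula \eqref{roof} shows that the roof function can be taken to depend only on the distance to $Y$. By adjusting the sequence $(\varepsilon_n)$, we can also make it almost as flat as the problem allows.

\begin{cor}
Let $(X,f)$ and $Y$ be as in Theorem \ref{main}. Every roof function satisfying the conclusion of the theorem has
\[
\frac{\max\rho}{\min\rho}\ge\frac{\htop(f)}{\htop(f|_Y)}.
\]
This bound is approached arbitrarily closely by such roof functions of the form $\rho=\omega\circ d_Y$, where $\omega:[0,\infty)\to(0,\infty)$ is continuous, increasing and concave.
\end{cor}

\begin{proof}
Let $\mu$ be an MME for $f$ and let $\nu$ be an MME for $f|_Y$. If $\tilde\nu$ is an MME for $\Phi$, then \eqref{abramov} yields
\[
\frac{\htop(f)}{\max\rho}\le h_{\tilde\mu}(\Phi)\le h_{\tilde\nu}(\Phi)\le\frac{h_Y}{\min\rho},
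\]
which is the lower bound.

Now fix $\eta>0$. The proof of Theorem \ref{main} works for any summable positive sequence $(\varepsilon_n)$ with $\varepsilon_0\ge\htop(f)-h_Y$, and the term $d_Y$ in \eqref{roof} may be replaced by $cd_Y$ for any $c>0$. Take $\varepsilon_0=\htop(f)-h_Y+\eta$ and $\varepsilon_n=2^{-n}\eta$ for $n\ge1$, and choose $c$ with $cd_Y\le\eta$ on $X$. Then $h_Y\le\rho\le\htop(f)+3\eta$, and $\rho=\omega\circ d_Y$ with
\[
\omega(t)=h_Y+ct+\sum_{n=0}^\infty\min\{\varepsilon_n,k_nt\}.
\]
This function is continuous, increasing and concave.
\end{proof}

The entropy map of the full shift on a finite alphabet is upper semi-continuous. Thus all of the examples in \cite[\S4]{KT21}, including those with countably or uncountably many ergodic MMEs, can be realized by roof functions of this form.

\begin{thebibliography}{99}

\bibitem{A}
L.~M. Abramov.
\newblock On the entropy of a flow.
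\newblock {\em Dokl. Akad. Nauk SSSR}, 128:873--875, 1959.

\bibitem{BKL}
J.~Buzzi, B.~Kloeckner, and R.~Leplaideur.
\newblock Nonlinear thermodynamical formalism.
\newblock arXiv:2002.00576, 2020.

\bibitem{CKQ}
J.-R. Chazottes, T.~Kucherenko, and A.~Quas.
\newblock Freezing phase transitions for lattice systems and higher-dimensional subshifts.
\newblock arXiv:2504.20881, 2025.

\bibitem{E}
D.~A. Edwards.
\newblock On separation and approximation of real functions defined on a Choquet simplex.
\newblock In {\em General Topology and its Relations to Modern Analysis and Algebra, II}, pages 122--128. Academia, Prague, 1967.

\bibitem{H24}
C.~E. Hedges.
\newblock On the equivalence of equilibrium and freezing states in dynamical systems.
\newblock arXiv:2412.05639, 2024.

\bibitem{H26a}
C.~E. Hedges.
\newblock A local characterization of unique equilibrium states.
\newblock arXiv:2604.10225, 2026.

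\bibitem{H26b}
C.~E. Hedges.
\newblock Computing freezing potentials from prescribed ergodic measures.
\newblock arXiv:2612.15809, 2026.

\bibitem{I}
R.~B. Israel.
\newblock Existence of phase transitions for long-range interactions.
\newblock {\em Comm. Math. Phys.}, 43:59--68, 1975.

\bibitem{J}
O.~Jenkinson.
\newblock Every ergodic measure is uniquely maximizing.
\newblock {\em Discrete Contin. Dyn. Syst.}, 16(2):383--392, 2006.

\bibitem{KT20}
T.~Kucherenko and D.~J. Thompson.
\newblock Measures of maximal entropy for suspension flows over the full shift.
\newblock {\em Math. Z.}, 294:769--781, 2020.

\bibitem{KT21}
T.~Kucherenko and D.~J. Thompson.
\newblock Measures of maximal entropy on subsystems of topological suspension semiflows.
\newblock {\em Studia Math.}, 260:229--240, 2021. arXiv:1909.07317.

\bibitem{MP82}
N.~G. Markley and M.~E. Paul.
\newblock Equilibrium states of grid functions.
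\newblock {\em Trans. Amer. Math. Soc.}, 274(1):169--191, 1982.

\bibitem{PP}
W.~Parry and M.~Pollicott.
\newblock {\em Zeta functions and the periodic orbit structure of hyperbolic dynamics}.
\newblock Ast\'erisque 187--188. Soc. Math. France, 1990.

\bibitem{W}
P.~Walters.
\newblock {\em An Introduction to Ergodic Theory}.
\newblock Graduate Texts in Mathematics 79. Springer, New York, 1982.

\end{thebibliography}

\end{document}
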